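# A short proof of the Hering–Nill–Süß theorem on stable toric tangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hering, Nill and Süß proved that a smooth projective toric variety of dimension two, or of Picard rank two, has stable tangent bundle for some polarisation if and only if it is an iterated blow-up of projective space. We give a short proof, valid in every characteristic, that uses neither the theory of equivariant sheaves nor volumes of polytopes. We also recover their finer results on stable and semistable polarisations.

## 1. Introduction

Let $X$ be a smooth projective toric variety of dimension $n\ge2$, defined by a fan, over an arbitrary field $k$. For an ample class $L$, the slope of a torsion-free sheaf $\mathcal F$ is $c_1(\mathcal F)\cdot L^{n-1}/\operatorname{rk}\mathcal F$. The tangent bundle $T_X$ is *stable* if every subsheaf of rank strictly between $0$ and $n$ has smaller slope than $T_X$. It is *semistable* if none has larger slope.

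**Theorem 1.** *Suppose that $X$ is a surface or has Picard rank two. The following are equivalent.*

1. *$T_X$ is stable with respect to some ample line bundle.*
2. *$X$ is obtained from $\mathbb P^n$ by a possibly empty sequence of blow-ups along smooth torus-invariant centres.*
3. *There is a birational morphism $X\to\mathbb P^n$.*

Condition (3) shows that allowing non-invariant centres in (2) makes no difference.

### Previous work

In characteristic zero this theorem is due to Hering, Nill and Süß [HNS, Theorem 1.1]. Their Theorems 1.3 and 1.4 refine it, and we reprove both in Section 5. Dasgupta, Dey and Khan [DDK] independently settled Picard rank two. Hirzebruch surfaces had been treated in [BDGP].

Napame [Nap] extended the rank-two results to logarithmic tangent sheaves. He simplifies some arguments of [HNS] but keeps their volume calculations. Boboc [Bob] studies extensions to non-toric surfaces.

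The arguments in [HNS, DDK, Nap], like the recent work [Wue], rest on two general results. One is the classification of equivariant reflexive sheaves by filtrations, due to Klyachko [Kly] and Perling. The other is the theorem that stability can be tested on equivariant subsheaves [Koo, BDGP].

### What is new

The contribution is the proof, which is simpler in four places.

- **The stability criterion** [HNS, Proposition 1.2] is proved directly, from one nonzero coefficient of a Laurent polynomial. This removes both general results above, and with them any assumption on the field.
- **Existence of a stabilising polarisation** follows by perturbing finitely many strict inequalities. The openness theorem of [GKP], used in [HNS], is not needed.
- **For surfaces**, we blow down to a Hirzebruch surface of least positive index and apply one linear form to Minkowski's relation (2.1). This replaces the classification of fans in [HNS, Lemma 3.2] and the polygon estimate that follows it.
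- **In Picard rank two**, Theorem 1 follows from the same relation without evaluating any intersection number. The exact stability region comes from one counting inequality. This replaces the enumeration of subspaces, the mixed volumes of Cayley polytopes and the coefficient estimates of [HNS, Section 4].

Several ideas are borrowed. Perturbing the pull-back of $\mathcal O(1)$ is the strategy of [HNS], and our destabilising subspaces are theirs. The local frame (3.2) is the one underlying Klyachko's filtrations of $T_X$. The identities (4.1) express standard linear equivalences, also used in [DDK, Nap]. Passing from a subsheaf to its determinant is classical; see [FS] for a recent toric use.

## 2. Notation and textbook facts

Let $N$ and $M$ be the lattices of one-parameter subgroups and of characters. By a *ray* we mean the primitive generator $v\in N$ of a ray of the fan, and $D_v$ is its divisor. We use the following standard facts, none of which concerns stability.

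**(F1)** We have $-K_X=\sum_vD_v$ and $\operatorname{div}\chi^m=\sum_v\langle m,v\rangle D_v$. Every divisor is linearly equivalent to an invariant one. The space of sections of an invariant divisor has a basis of characters [CLS, Chapter 4 and Theorem 8.2.3].

**(F2)** A smooth projective toric surface other than $\mathbb P^2$ is obtained from a Hirzebruch surface $\mathbb F_a$, $a\ge0$, by successively blowing up fixed points. Each blow-up inserts the sum of two adjacent rays [CLS, Theorem 10.4.3].

**(F3)** If $X$ has Picard rank two, then
$$X=\mathbb P_{\mathbb P^s}\big(\mathcal O\oplus\mathcal O(a_1)\oplus\dots\oplus\mathcal O(a_r)\big),\qquad r,s\ge1,\quad r+s=n,\quad 0\le a_1\le\dots\le a_r.$$
Its rays are a basis $v_1,\dots,v_r,w_1,\dots,w_s$ of $N$, together with
$$v_0=-\sum_{i=1}^r v_i,\qquad w_0=\sum_{i=1}^r a_iv_i-\sum_{j=1}^s w_j.$$
The maximal cones are obtained by omitting one $v_i$ and one $w_j$ ([Kle]; [CLS, Theorem 7.3.7]).

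In the setting of (F3), put $a=a_1+\dots+a_r$. If $a=0$, then $X=\mathbb P^r\times\mathbb P^s$. If $a=1$, the rays other than $v_r$ are those of $\mathbb P^n$, and $v_r=w_0+\dots+w_s$. In that case $X$ is the blow-up of $\mathbb P^n$ along an invariant $\mathbb P^{r-1}$.

Now let $X$ be arbitrary again. For a nef real class $L$, put
$$d_v=D_v\cdot L^{n-1},\qquad \mu=\frac1n\sum_v d_v.$$
If $L$ is ample, every $d_v$ is positive and $\mu$ is the slope of $T_X$. Principal divisors have degree zero, so (F1) gives *Minkowski's relation*
$$\sum_v d_v\,v=0\quad\text{in }N\otimes\mathbb R.\tag{2.1}$$

For a subspace $V$ of $N_k=N\otimes k$, write $d(V)=\sum_{v\in V}d_v$. The sum runs over the rays whose image in $N_k$ lies in $V$.

## 3. The stability criterion

**Lemma 2.** *Let $L$ be ample. Then $T_X$ is stable if and only if*
$$d(V)<\mu\dim V\qquad\text{for all subspaces }0\ne V\subsetneq N_k.\tag{3.1}$$
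*The same holds for semistability, with $\le$ in place of $<$.*

*Proof.* Regard $u\in N_k$ as the vector field $\chi^m\mapsto\langle m,u\rangle\chi^m$. These fields trivialise $T_X$ over the torus.

The chart of a ray $v$ is $\operatorname{Spec}k[x,x_2^{\pm1},\dots,x_n^{\pm1}]$. There $D_v=\{x=0\}$ and $v=x\,\partial/\partial x$, and the fields $x_i\,\partial/\partial x_i$ complete $v$ to a basis of $N_k$. Hence, for any basis $v,u_2,\dots,u_n$ of $N_k$,
$$x^{-1}v,\ u_2,\ \dots,\ u_n\quad\text{is a frame of $T_X$ on this chart.}\tag{3.2}$$

*Necessity.* Given $V$, let $\mathcal F_V\subset T_X$ be the saturation of the subsheaf generated by $V$. For each ray $v$, choose the basis $v,u_2,\dots,u_n$ to contain a basis of $V$. The corresponding members of (3.2) form a frame of $\mathcal F_V$. So the wedge product of a basis of $V$ is a section of $\det\mathcal F_V$ with divisor $\sum_{v\in V}D_v$. Thus $\mathcal F_V$ has slope $d(V)/\dim V$.

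*Sufficiency.* Let $\mathcal F\subset T_X$ be any subsheaf of rank $q$, with $0<q<n$. It gives a nonzero map from the line bundle $\det\mathcal F=(\bigwedge^q\mathcal F)^{\vee\vee}$ to $\bigwedge^qT_X$. Since $k[M]$ is a unique factorisation domain, $\det\mathcal F$ has a generator $\sigma$ over the torus. Its image is a nonzero Laurent polynomial
$$\theta\in k[M]\otimes\textstyle\bigwedge^qN_k.$$
After multiplying $\sigma$ by a character, we may assume that the constant term $\omega\in\bigwedge^qN_k$ of $\theta$ is nonzero. Put
$$V=\{u\in N_k: u\wedge\omega=0\}.$$
Then $\dim V\le q$. Indeed, extend a basis of $V$ to a basis of $N_k$; every wedge monomial occurring in $\omega$ must contain all the basis vectors of $V$.

Write $\operatorname{div}\sigma=\sum_v c_vD_v$ and fix a ray $v$. The map $\det\mathcal F\to\bigwedge^qT_X$ is regular, so every coordinate of $\theta$ in the frame induced by (3.2) has order at least $c_v$ along $D_v$.

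Expand $\theta$ in wedge monomials in $v,u_2,\dots,u_n$. If a monomial occurs in $\omega$, its coefficient in $\theta$ has nonzero constant term, and so has order at most $0$ along $D_v$. Passing to the frame (3.2) multiplies this coefficient by $x$ if the monomial contains $v$, and leaves it unchanged otherwise.

Hence $c_v\le1$. Moreover $c_v\le0$ unless every monomial of $\omega$ contains $v$, that is, unless $v\in V$. Therefore
$$c_1(\mathcal F)\cdot L^{n-1}=\sum_v c_vd_v\le d(V).$$
If (3.1) holds, then $d(V)<\mu q$; for $V=0$ this is just $\mu>0$. The non-strict case is identical. ∎

Note that (3.1) is a finite set of polynomial inequalities in $L$, because $d(V)$ depends only on which rays lie in $V$.

## 4. Proof of Theorem 1

The implication (2)⇒(3) is clear.

### 4.1. (3)⇒(1)

Let $f\colon X\to\mathbb P^n$ be a birational morphism and put $A=f^*\mathcal O(1)$. Since $f_*\mathcal O_X=\mathcal O_{\mathbb P^n}$, the map $f$ is given by the complete linear system $|A|$. By (F1), in suitable coordinates $f=[\chi^{m_0}:\dots:\chi^{m_n}]$. Thus $f$ is toric. Being birational, it identifies the two tori, so the fan of $X$ refines that of $\mathbb P^n$.

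For $L=A$, the projection formula gives $d_v=1$ for the $n+1$ rays of $\mathbb P^n$ and $d_v=0$ for all other rays. Any $n$ of those $n+1$ rays form a basis. So for $0\neq V\subsetneq N_k$,
$$d(V)\le\dim V<\tfrac{n+1}{n}\dim V=\mu\dim V.$$
These finitely many strict inequalities persist for the ample class $A+\varepsilon B$, where $B$ is an ample divisor and $\varepsilon>0$ is small and rational. Lemma 2 gives (1).

### 4.2. (1)⇒(2) in Picard rank two

Let $L$ be ample, and put $\delta=d_{v_0}$ and $h=d_{w_0}$. In the basis of (F3), relation (2.1) reads
$$d_{w_j}=h,\qquad d_{v_i}=\delta-a_ih\qquad(1\le j\le s,\ 1\le i\le r).\tag{4.1}$$
Suppose $a\ge2$. Then $a_r\ge1$, so $d_{v_r}>0$ gives $h<\delta$. Summing (4.1) over all rays, we get
$$n\mu=(r+1)\delta+(s+1-a)h\ \le\ (r+1)\delta+(s-1)h\ \le\ n\delta.\tag{4.2}$$
So the line $kv_0$ violates (3.1).

If $a=0$, then $T_X$ is a nontrivial direct sum and is not stable. Stability therefore forces $a=1$, and then $X$ is a toric blow-up of $\mathbb P^n$.

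### 4.3. (1)⇒(2) for surfaces

The surface $\mathbb P^1\times\mathbb P^1$ was excluded in 4.2. It remains to prove the following.

**Claim.** *If a surface $X\ne\mathbb P^1\times\mathbb P^1$ fails (2), then $T_X$ is not semistable for any ample $L$.*

The rays of $\mathbb F_a$ are
$$v_0=(0,-1),\quad v_1=(0,1),\quad w_0=(-1,a),\quad w_1=(1,0).$$
We recall the classical elementary transformation. Blowing up a fixed point on $D_{v_0}$ inserts a ray $w_j'=w_j+v_0$. Then $w_j=w_j'+v_1$ is the sum of its two neighbours and can be blown down. Since $w_j'+w_{1-j}=(a-1)v_1$, the result is $\mathbb F_{|a-1|}$.

In particular, by symmetry, the blow-up of $\mathbb F_0$ at any fixed point is a toric blow-up of $\mathbb F_1$. So by (F2), $X$ is obtained by toric blow-ups from some $\mathbb F_a$ with $a\ge1$. Choose the least such $a$. Then $a\ge2$, because $\mathbb F_1$ is a toric blow-up of $\mathbb P^2$.

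No centre of these blow-ups lies over $D_{v_0}$. Otherwise, since blow-ups over distinct points commute, we could begin with a fixed point of $D_{v_0}$ and replace $a$ by $a-1$. Hence every ray $v\ne v_0$ of $X$ is a nonempty sum of copies of $w_0,v_1,w_1$.

The linear form $m(x,y)=x+y$ takes the values $a-1,1,1$ on these three vectors. So $m(v)\ge1$ for every ray $v\ne v_0$, while $m(v_0)=-1$. Applying $m$ to (2.1) gives
$$d_{v_0}=\sum_{v\ne v_0}m(v)\,d_v\ \ge\ \sum_{v\ne v_0}d_v=2\mu-d_{v_0}.$$
Thus $d(kv_0)\ge d_{v_0}+d_{v_1}>\mu$. By Lemma 2 this proves the Claim, and with it Theorem 1. ∎

## 5. The finer statements

### Picard rank two

Keep the notation of (F3). Let $\xi=[D_{v_0}]$ be the class of $\mathcal O_X(1)$, and let $H=[D_{w_0}]$ be the pull-back of the hyperplane class of $\mathbb P^s$. Up to scaling, the ample classes are $L=\xi+\nu H$ with $\nu>0$. The standard intersection relations on this projective bundle are
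$$H^{s+1}=0,\qquad \xi^rH^s=1,\qquad \xi\prod_{i=1}^r(\xi-a_iH)=0.\tag{5.1}$$

**Theorem 3** ([HNS, Theorem 1.4] and [DDK], in characteristic zero).

(a) *If $a\ge2$, then $T_X$ is never semistable.*

(b) *If $a=1$, that is, $(a_1,\dots,a_r)=(0,\dots,0,1)$, put*
$$p(x)=\frac{s(r+1)}{r}\binom{n-1}{s}x^s-\sum_{q=0}^{s-1}\binom{n-1}{q}x^q.$$
*Then $T_X$ is stable if and only if $p(\nu)<0$, and semistable if and only if $p(\nu)\le0$. These conditions mean $\nu<\gamma$ and $\nu\le\gamma$ respectively, where $\gamma$ is the unique positive root of $p$. For $r=1$ we have $\gamma=1/((2s+1)^{1/s}-1)$, and for $s=1$ we have $\gamma=1/(r+1)$.*

(c) *If $a=0$, then $T_X$ is never stable. It is semistable exactly when $L$ is proportional to $-K_X$.*

*Proof.* Let $Q=\{v_0,\dots,v_r\}$, and let $V_0\subset N_k$ be its span. This subspace has dimension $r$ and contains no $w_j$. Any $r$ elements of $Q$ are independent, so every subspace $V$ satisfies
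$$|Q\cap V|\le\tfrac{r+1}{r}\dim(V\cap V_0).\tag{5.2}$$

(a) If $s\ge2$, the last inequality in (4.2) is strict, and we are done. If $s=1$, then (5.1) gives $\xi^{r+1}=a$, so $h=1$ and $\delta=a+r\nu>2$. Semistability would give $\mu\ge\delta>2$. But then $d(V_0)=n\mu-2>(n-1)\mu$, a contradiction.

(b) Let $P$ be the set of rays other than $v_r$; these are the rays of $\mathbb P^n$. Put $e=d_{v_r}=\delta-h>0$. By (4.1),
$$d(V)=h\,|P\cap V|+e\,|Q\cap V|,\qquad n\mu=(n+1)h+(r+1)e.$$
A proper subspace satisfies $|P\cap V|\le\dim V$. Together with (5.2), this gives
$$\frac{d(V)}{\dim V}\le h+\frac{r+1}{r}\,e\qquad(0\ne V\subsetneq N_k),$$
with equality for $V=V_0$. So stability and semistability are decided by the sign of
$$n\Big(h+\frac{r+1}{r}\,e-\mu\Big)=\frac{s(r+1)}{r}\,e-h.\tag{5.3}$$

Here (5.1) gives $\xi^{r+1}=\xi^rH$. Hence $\xi^{n-q}H^q$ equals $1$ for $q\le s$ and $0$ for $q>s$. By the binomial theorem,
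$$h=H\cdot L^{n-1}=\sum_{q=0}^{s-1}\binom{n-1}{q}\nu^q,\qquad e=(\xi-H)\cdot L^{n-1}=\binom{n-1}{s}\nu^s.$$
So (5.3) equals $p(\nu)$.

On $(0,\infty)$, the function $p(x)/x^s$ increases strictly from $-\infty$ to a positive limit. This gives the description by $\gamma$. Finally, $p(x)=(2s+1)x^s-(1+x)^s$ if $r=1$, and $p(x)=(r+1)x-1$ if $s=1$.

(c) The bundle $T_X$ is a direct sum of two bundles, of slopes $\frac{r+1}{r}\delta$ and $\frac{s+1}{s}h$. So it is not stable, and it can be semistable only if both slopes equal $\mu$.

Suppose they do, and let $W_0$ be the span of the $w_j$, so that $N_k=V_0\oplus W_0$. Then (5.2) and its analogue for the $w_j$ give
$$d(V)\le\mu\dim(V\cap V_0)+\mu\dim(V\cap W_0)\le\mu\dim V.$$
So $T_X$ is semistable.

By (5.1), $\delta=\binom{n-1}{s}\nu^s$ and $h=\binom{n-1}{s-1}\nu^{s-1}$, so $\delta/h=r\nu/s$. The two slopes therefore agree exactly when $\nu=(s+1)/(r+1)$. This says that $L$ is proportional to $-K_X=(r+1)\xi+(s+1)H$. ∎

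### Surfaces

Write $\mathrm{Stab}\subset\mathrm{sStab}\subset\mathrm{Amp}$ for the sets of stable, semistable and all ample classes, where stability refers to $T_X$.

**Theorem 4** ([HNS, Theorem 1.3], in characteristic zero). *Let $X$ be a surface.*

(a) *If $X=\mathbb P^2$, then $\mathrm{Stab}=\mathrm{Amp}$.*

(b) *If $X\neq\mathbb P^2$ is an iterated blow-up of $\mathbb P^2$, then $\emptyset\ne\mathrm{Stab}\subset\mathrm{sStab}\ne\mathrm{Amp}$.*

(c) *If $X=\mathbb P^1\times\mathbb P^1$, then $\emptyset=\mathrm{Stab}\ne\mathrm{sStab}$.*

(d) *In all other cases, $\mathrm{sStab}=\emptyset$.*

The four conclusions are mutually exclusive, so each implication is an equivalence.

*Proof.* Theorem 1 gives (a), since $\mathbb P^2$ has only one polarisation up to scaling. It also gives $\mathrm{Stab}\ne\emptyset$ in (b). Part (c) is Theorem 3(c), and (d) is the Claim in 4.3.

To finish (b), take for $L$ the fibre class $F$ of a toric morphism $X\to\mathbb F_a\to\mathbb P^1$ given by (F2). The curves $D_{v_0}$ and $D_{v_1}$ are sections, and all other $D_v$ lie in fibres. So $d(kv_0)=2>1=\mu$. The inequality $d(kv_0)>\mu$ persists for the ample class $F+\varepsilon B$, with $B$ ample and $\varepsilon>0$ small. ∎

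## 6. A by-product in Picard rank three

The introduction of [HNS] asks whether Theorem 1 extends to Picard rank three. Question 1.5 there asks whether, for fixed dimension and Picard rank, only finitely many $X$ have stable tangent bundle for some polarisation. The argument of 4.1 shows that both answers are negative.

Let $b\ge2$ be an integer invertible in $k$, and let $X_b=\mathbb P_{\mathbb P^1\times\mathbb P^1}(\mathcal O\oplus\mathcal O(b,-b))$. This threefold has Picard rank three. Its rays are $\pm(0,0,1)$ and
$$(1,0,0),\quad(-1,0,b),\quad(0,1,0),\quad(0,-1,-b).$$
The four displayed rays sum to zero, and any three of them have determinant $\pm b$. They define the normal fan of a simplex, and hence a projective toric variety $Y$. Star subdivision at $\pm(0,0,1)$ gives the fan of $X_b$.

Let $L$ be the pull-back of an ample line bundle on $Y$. The two exceptional divisors have degree $0$. The other four degrees are positive, and by (2.1) they have a common value $c$. So $d(V)\le c\dim V<\frac43c\dim V=\mu\dim V$ for $0\ne V\subsetneq N_k$. As in 4.1, $T_{X_b}$ is stable for a nearby ample class.

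By 4.1, a birational morphism $X_b\to\mathbb P^3$ would require four rays that sum to zero and generate $N$. The only four rays with sum zero are the displayed ones, and they generate a sublattice of index $b$. So no such morphism exists. Finally, the $X_b$ are pairwise non-isomorphic, because the projective bundle formula gives
$$(-K_{X_b})^3=6K_{\mathbb P^1\times\mathbb P^1}^2+2c_1(\mathcal O(b,-b))^2=48-4b^2.$$
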